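\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\roman*),font=\normalfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\defn}{\coloneqq}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\comp}{\mathrm{c}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Hen}{\mathcal{H}_{\mathrm{en}}}
\newcommand{\Hne}{\mathcal{H}^*_{\mathrm{en}}}
\newcommand{\ip}[2]{(#1\,|\,#2)}
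\newcommand{\q}[2]{(#1\,|\,Q#2)}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\sgn}{sgn}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title{A Duality Approach to the Klein--Gordon Evolution\\ on Curved Spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of the theorem of Dereziński and Siemssen on the evolution of the Klein--Gordon equation with a metric and potentials of low regularity.
  It rests on one inequality in the dual of the energy space.
  This inequality gives uniqueness, and one application of the Hahn--Banach theorem turns it into existence, invariance of the energy space and the energy bound.
  No approximate evolutions are constructed.
  We also derive the classical and non-classical propagators.
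\end{abstract}

\section{Introduction}

The subject of this paper is the \emph{Klein--Gordon operator}
\begin{equation*}
  K \defn \abs{g}^{-\frac14} (D_\mu - A_\mu) \abs{g}^{\frac12} g^{\mu\nu} (D_\nu - A_\nu) \abs{g}^{-\frac14} + Y,
  \qquad D_\mu = -\im\partial_\mu,
\end{equation*}
acting on half-densities on a spacetime $(\RR\times\Sigma,g)$.
The metric $g$ and the potentials $A$, $Y$ may be rough and may depend on time.
Written for the Cauchy data, the Klein--Gordon equation takes the form
\begin{equation*}
  Pu=0, \qquad P \defn \partial_t + \im B(t).
\end{equation*}

Dereziński and Siemssen proved that this equation has a unique \emph{evolution} $U(t,s)$, which acts on a scale of spaces reaching from the \emph{energy space} $\Hen$ to its dual $\Hne$ \cite[Thm.~5.3]{DS}.
This is the central theorem of their paper, and all their propagators are built from it.
We prove it again, with the same assumptions and all of its conclusions, as Thm.~\ref{thm:evolution}.
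The argument has three steps.
\begin{enumerate}[label=\arabic*.]
  \item
    The charge form puts $\Hen$ and $\Hne$ in duality, and $B(t)$ is the Riesz isomorphism of the energy scalar product.
    In particular, $B(t)$ is Hermitian for the dual scalar product.
  \item
    By the theorem of Pythagoras, the $\Hne$-norm of $v(s)$ is then controlled by those of $v(t)$ and $Pv$.
    This gives uniqueness.
  \item
    We apply the Hahn--Banach theorem to the same inequality, \emph{keeping the boundary term} $v(t)$.
    The object dual to $Pv$ is a solution $u$.
    The object dual to $v(t)$ is its value $u(t)$, which therefore lies in $\Hen$ and obeys the energy bound.
\end{enumerate}
The remaining properties of $U(t,s)$ follow from these in a few lines each.

We now describe how this relates to earlier proofs.
The proof in~\cite{DS} uses Kato's theory~\cite{kato}, which is developed there in a chain of four theorems (Appx.~C).
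The simplest version of Kato's argument that we know is due to Schmid and Griesemer~\cite{SG}, who work with a fixed norm on the larger of the two spaces.
It has six steps.
The first compares the norms at different times, and the last passes from weak to strong continuity.
Both go back to Kato, and we use both.
The other four concern products of exponentials of frozen generators: one bounds the products, proves that they converge, transfers the bound to the limit, and differentiates the limit.
Here Props.~\ref{prop:estimate} and~\ref{prop:existence} replace these four steps.
No exponentials or partitions of the time interval occur, there is no convergence to prove, and the energy bound needs no estimate of its own.
In exchange we use the Hamiltonian form of the equation, whereas \cite{kato,SG} also apply in Banach spaces.

Other standard constructions also start from approximations.
For Schrödinger equations with a constant form domain, Kisyński~\cite{kisynski} and Simon~\cite{simon} use Yosida's method, see~\cite{BLP}.
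For second-order equations, Lions and Magenes \cite[Chap.~3, Sect.~8]{LM} obtain existence by Galerkin's method, uniqueness by a second estimate, and continuity by a regularization.
Their uniqueness proof already works one derivative below the energy, as we do.

The idea of deducing existence from an a priori inequality by duality is classical, see~\cite{friedrichs,lions} and \cite[Sect.~23.1]{hormander}; for an abstract version with Lipschitz coefficients see~\cite{PTWW}.
Usually the inequality does not apply directly to the weak solution that it produces, and a further argument has to close this gap.
Our contribution is the observation that there is no gap if the inequality is taken in $\Hne$ and the duality is given by the charge, and that the boundary term then supplies the energy bound with the constant needed for strong continuity.

The proof is contained in Sects.~\ref{sec:spaces} and~\ref{sec:evolution} and uses no result of~\cite{DS}.
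For the spaces strictly between $\Hen$ and $\Hne$ we interpolate, as in~\cite{DS}, with the Heinz--Kato inequality; its short proof is recalled in Appx.~\ref{appx:heinz}.
Sects.~\ref{sec:classical} and~\ref{sec:nonclassical} are applications, in which we obtain the propagators.
We do not revisit the supplementary results of~\cite{DS} on non-positive Hamiltonians, on concrete forms of the assumptions, or on the speed of propagation.

\subsection{Notation and conventions}

Scalar products are antilinear in the first argument.
A norm or scalar product on a topological vector space is \emph{compatible} if it defines the given topology.
For an interval $J$ and a Hilbert space $\cX$, the space $AC(J;\cX)$ consists of the primitives of functions in $L^1_\loc(J;\cX)$.
A dot stands for $\partial_t$, and the subscripts `c' and `b' mean compactly supported and bounded.
The integral $\int_s^t$ is oriented, while $\int_J$ is not.

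\section{Assumptions and setting}

\subsection{First-order formalism}

Let $\alpha$ be the lapse function.
Then
\begin{equation*}
  \tilde K \defn \alpha K \alpha = -(D_t + W^*)(D_t + W) + L,
\end{equation*}
where $W(t)$ and $L(t)$ are operators of first and second order on the space $\cK$ of square-integrable half-densities on $\Sigma$.
Their explicit form \cite[Sect.~2.2]{DS} will not matter, and $\cK$ could be any Hilbert space.
The Cauchy data of $u$ and the generator of their dynamics are
\begin{equation*}
  \rho u \defn \begin{pmatrix} u \\ -(D_t+W)u \end{pmatrix},
  \qquad
  B(t) \defn \begin{pmatrix} W(t) & \one \\ L(t) & W(t)^* \end{pmatrix}.
\end{equation*}
With $\iota_2 f \defn (0,f)$, the operators $P=\partial_t+\im B$ and $\tilde K$ are related by
\begin{equation}\label{eq:reduction}
  P\rho u = \im\,\iota_2 \tilde K u.
\end{equation}

\subsection{Assumptions}

The following conditions are in force throughout.
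They are Assumptions 1.a--1.c of~\cite{DS}.

\begin{assumption}\label{asm:local}
  \mbox{}
  \begin{enumerate}[label=1.\alph*.,ref=1.\alph*]
    \item
      Each $L(t)$ is a positive self-adjoint operator on $\cK$ with a bounded inverse.
    \item\label{asm:W}
      $\norm{W(t)L(t)^{-\frac12}} \le a(t) < 1$ for a continuous function $a$.
    \item\label{asm:growth}
      For some positive $C\in L^1_\loc(\RR)$ and all $\abs{t-s}\le1$,
      \begin{equation*}
        \norm[\big]{L(t)^{-\frac12}\bigl(L(t)-L(s)\bigr)L(t)^{-\frac12}}
        + 2\norm[\big]{\bigl(W(t)-W(s)\bigr)L(t)^{-\frac12}}
        \le \abs*{\int_s^t C}.
      \end{equation*}
  \end{enumerate}
\end{assumption}

As in~\cite{DS}, the difference $L(t)-L(s)$ is taken in the sense of forms.
Thus $\Dom L(t)^{\frac12}$ is independent of $t$, and the norms $\norm{L(t)^{\frac12}\,\cdot\,}$ are equivalent to one another.

The next assumption, a part of Assumption~2 of~\cite{DS}, is used only where we say so.

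\begin{assumption}\label{asm:global}
  $\sup_{t\in\RR} a(t)<1$ and $C\in L^1(\RR)$.
\end{assumption}

\section{The energy space and its dual}
\label{sec:spaces}

For $\delta\in[-1,1]$, let $\cK^\delta$ be the completion of $\Dom L(0)^{\frac12}$ in the norm $\norm{L(0)^{\delta/2}\,\cdot\,}$.
For $\lambda\in[-1,1]$ put
\begin{equation*}
  \cH_\lambda \defn \cK^{(\lambda+1)/2}\oplus\cK^{(\lambda-1)/2},
  \qquad
  \Hen\defn\cH_1,
  \qquad
  \Hne\defn\cH_{-1}.
\end{equation*}
The space $\Hen$ is densely and continuously embedded in every $\cH_\lambda$, and $B(t)$ is bounded from $\Hen$ to $\Hne$.
The \emph{charge form}
\begin{equation*}
  \q{u}{v} \defn \ip{u_1}{v_2}+\ip{u_2}{v_1},
  \qquad u\in\cH_\lambda,\quad v\in\cH_{-\lambda},
\end{equation*}
is Hermitian.
Since $\cK^{\delta}$ and $\cK^{-\delta}$ are dual, every continuous linear functional on $\cH_{-\lambda}$ equals $\q{u}{\,\cdot\,}$ for exactly one $u\in\cH_\lambda$.

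\begin{proposition}\label{prop:B}
  Fix $t$ and write $B=B(t)$.
  \begin{enumerate}
    \item
      A compatible scalar product on $\Hen$ is given by
      \begin{equation}\label{eq:energy}
        \ip{u}{v}_{1,t} \defn \q{u}{Bv} = \q{Bu}{v}.
      \end{equation}
    \item
      $B:\Hen\to\Hne$ is an isomorphism.
      If we put $\ip{x}{x'}_{-1,t} \defn \ip{B^{-1}x}{B^{-1}x'}_{1,t}$, then the norms $\norm{\,\cdot\,}_{1,t}$ and $\norm{\,\cdot\,}_{-1,t}$ are dual with respect to the charge form.
    \item
      $B$, with the domain $\Hen$, is self-adjoint for $\ip{\,\cdot}{\cdot\,}_{-1,t}$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  We have
  \begin{equation}\label{eq:energy-explicit}
    \q{u}{Bu} = \norm{L(t)^{\frac12}u_1}^2+\norm{u_2}^2+2\Re\ip{u_2}{W(t)u_1}.
  \end{equation}
  This is real, and by Assumption~\ref{asm:W} the modulus of the last term is at most $a(t)$ times the sum of the first two.
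  This proves~(i).
  By~\eqref{eq:energy}, $B$ is the Riesz isomorphism of this scalar product, which proves~(ii).
  Finally, $\ip{u}{Bv}_{-1,t}=\q{u}{v}$ for $u,v\in\Hen$.
  So $B$ is Hermitian and surjective, and hence self-adjoint.
\end{proof}

Taking the modulus $\abs{B(t)}$ with respect to $\ip{\,\cdot}{\cdot\,}_{-1,t}$, we set
\begin{equation*}
  \norm{u}_{\lambda,t} \defn \norm[\big]{\abs{B(t)}^{(1+\lambda)/2}u}_{-1,t},
  \qquad \lambda\in[-1,1].
\end{equation*}
These are the instantaneous norms of~\cite{DS}, and for $\lambda=\pm1$ they agree with those above.
The operators $\abs{B(t)}$ and $L(0)^{\frac12}\oplus L(0)^{\frac12}$ in $\Hne$ both have the domain $\Hen$.
Therefore Thm.~\ref{thm:heinz}, applied to the identity map in both directions, shows that $\norm{\,\cdot\,}_{\lambda,t}$ is a compatible norm on $\cH_\lambda$.

Given a compact interval $I$, we write
\begin{equation*}
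  c_I \defn \sup_{I}\,(1-a)^{-1},
  \qquad
  \kappa \defn \tfrac12 c_I C,
  \qquad
  m(s,t) \defn \exp\abs*{\int_s^t\kappa},
  \quad s,t\in I.
\end{equation*}

\begin{proposition}\label{prop:norms}
  The map $t\mapsto B(t)$ is norm-continuous from $\Hen$ to $\Hne$, and
  \begin{equation}\label{eq:norms}
    \norm{u}_{\lambda,s} \le m(s,t)\norm{u}_{\lambda,t},
    \qquad s,t\in I,\quad \lambda\in[-1,1].
  \end{equation}
\end{proposition}
\begin{proof}
  For $\abs{t-s}\le1$, Eq.~\eqref{eq:energy-explicit} and Assumption~\ref{asm:growth} give
  \begin{equation}\label{eq:B-diff}
    \abs[\big]{\q{u}{(B(s)-B(t))u}} \le 2\abs*{\int_s^t\kappa}\,\norm{u}_{1,t}^2.
  \end{equation}
  The continuity follows by polarization.
  Since $1+x\le\exp x$, we also get~\eqref{eq:norms} for $\lambda=1$, first for $\abs{t-s}\le1$ and then by iteration on all of $I$.
  Duality gives $\lambda=-1$, and Thm.~\ref{thm:heinz} gives the other values.
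\end{proof}

\section{Evolution}
\label{sec:evolution}

On an interval $J$, the natural domain of $P$ is
\begin{equation*}
  \cD(J) \defn AC(J;\Hne)\cap L^1_\loc(J;\Hen).
\end{equation*}
In the next two propositions $s,t\in I$ are distinct times, in either order, and $J$ is the closed interval between them.

\begin{proposition}\label{prop:estimate}
  Every $v\in\cD(J)$ satisfies
  \begin{equation}\label{eq:estimate}
    \norm{v(s)}_{-1,s} \le m(s,t)\Bigl(\norm{v(t)}_{-1,t}+\int_J\norm{Pv(r)}_{-1,r}\,\dif r\Bigr).
  \end{equation}
\end{proposition}
\begin{proof}
  The function $n(r)\defn\norm{v(r)}_{-1,r}$ is absolutely continuous, because by~\eqref{eq:norms}
  \begin{equation*}
    \abs{n(r')-n(r)} \le \norm{v(r')-v(r)}_{-1,r}+\bigl(m(r,r')-1\bigr)n(r').
  \end{equation*}
  For almost every $r$ we have $v(r)\in\Hen$ and, as $h\to0$,
  \begin{equation*}
    v(r+h) = \bigl(\one-\im hB(r)\bigr)v(r)+hPv(r)+o(h)
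    \quad\text{in }\Hne.
  \end{equation*}
  Since $B(r)$ is Hermitian, $\one-\im hB(r)$ does not decrease the norm $\norm{\,\cdot\,}_{-1,r}$.
  Hence
  \begin{equation*}
    m(r,r+h)\,n(r+h) \ge \norm{v(r+h)}_{-1,r} \ge n(r)-\abs{h}\,\norm{Pv(r)}_{-1,r}+o(h).
  \end{equation*}
  Letting $h\to0$ from either side, we find $\abs{\dot n(r)}\le\kappa(r)n(r)+\norm{Pv(r)}_{-1,r}$ almost everywhere.
  Grönwall's inequality gives~\eqref{eq:estimate}.
\end{proof}

The dual statement is an existence theorem.

\begin{proposition}\label{prop:existence}
  For every $y\in\Hen$ there is $u\in\cD(J)$ such that
  \begin{equation*}
    Pu=0,\qquad u(s)=y,\qquad u(t)\in\Hen,\qquad \norm{u(t)}_{1,t}\le m(s,t)\norm{y}_{1,s}.
  \end{equation*}
\end{proposition}
\begin{proof}
  On $\Hne\oplus L^2(J;\Hne)$ consider the continuous seminorm
  \begin{equation*}
    N(x,f) \defn m(s,t)\norm{y}_{1,s}\Bigl(\norm{x}_{-1,t}+\int_J\norm{f(r)}_{-1,r}\,\dif r\Bigr).
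  \end{equation*}
  By~\eqref{eq:estimate}, the linear functional $(v(t),Pv)\mapsto\q{y}{v(s)}$, where $v\in C^1(J;\Hen)$, is well defined and dominated by $N$.
  By the Hahn--Banach theorem it extends to the whole space with the same bound.
  By the Riesz theorem the extension has the form $(x,f)\mapsto\q{z}{x}-\int_s^t\q{u}{f}\,\dif r$ with $z\in\Hen$ and $u\in L^2(J;\Hen)$.
  Taking $f=0$, we see that $\norm{z}_{1,t}\le m(s,t)\norm{y}_{1,s}$.

  Using~\eqref{eq:energy}, we now have for all $v\in C^1(J;\Hen)$
  \begin{equation}\label{eq:green}
    \q{z}{v(t)}-\q{y}{v(s)} = \int_s^t\Bigl(\q{u}{\dot v}+\q{-\im Bu}{v}\Bigr)\dif r.
  \end{equation}
  Test functions supported in the interior of $J$ show that $\dot u=-\im Bu$ as an $\Hne$-valued distribution.
  Thus, after a change on a null set, $u\in\cD(J)$ and $Pu=0$.
  The right-hand side of~\eqref{eq:green} then equals $\q{u(t)}{v(t)}-\q{u(s)}{v(s)}$.
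  As $v(s)$ and $v(t)$ are arbitrary, $u(s)=y$ and $u(t)=z$.
\end{proof}

We are ready for the main theorem.

\begin{theorem}\label{thm:evolution}
  There is exactly one strongly continuous family $\{U(t,s)\}_{t,s\in\RR}$ of bounded operators on $\Hne$ such that:
  \begin{enumerate}
    \item
      $U(t,t)=\one$ and $U(t,r)U(r,s)=U(t,s)$ for all $r,s,t\in\RR$.
    \item
      For every $\lambda\in[-1,1]$, the family preserves $\cH_\lambda$ and is strongly continuous on $\cH_\lambda$, jointly in both times.
      If $r,s,t$ lie in a compact interval $I$, then
      \begin{equation}\label{eq:U-bound}
        \norm{U(t,r)}_{\lambda,s} \le \exp\Bigl(c_I\int_I C\Bigr).
      \end{equation}
    \item
      For $y\in\Hen$, the map $(t,s)\mapsto U(t,s)y$ is continuously differentiable in $\Hne$, with
      \begin{equation*}
        \im\partial_tU(t,s)y=B(t)U(t,s)y,
        \qquad
        -\im\partial_sU(t,s)y=U(t,s)B(s)y.
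      \end{equation*}
  \end{enumerate}
\end{theorem}
\begin{proof}
  Let $y\in\Hen$.
  By Prop.~\ref{prop:estimate}, a solution of $Pu=0$ in $\cD(J)$ is determined by its value at one time.
  So the solutions of Prop.~\ref{prop:existence}, for fixed $s$ and varying $t$, are restrictions of a single $u\in\cD(\RR)$.
  We define $U(t,s)y\defn u(t)\in\Hen$.
  The uniqueness of solutions gives linearity and~(i) on $\Hen$.
  It also shows that no other family can satisfy (i)--(iii).

  Props.~\ref{prop:estimate} and~\ref{prop:existence} yield
  \begin{equation}\label{eq:U-sharp}
    \norm{U(t,s)y}_{\lambda,t}\le m(s,t)\norm{y}_{\lambda,s}
  \end{equation}
  for $\lambda=-1$ and $\lambda=1$, respectively.
  Hence $U(t,s)$ extends to $\Hne$, and by Thm.~\ref{thm:heinz} it preserves every $\cH_\lambda$ and satisfies~\eqref{eq:U-sharp} there.
  With~\eqref{eq:norms} we get $\norm{U(t,r)}_{\lambda,s}\le m(s,t)m(t,r)m(r,s)\le\exp(2\int_I\kappa)$, which is~\eqref{eq:U-bound}.

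  As $t\to s$, the vector $U(t,s)y$ stays bounded in $\Hen$ and tends to $y$ in $\Hne$.
  So it tends to $y$ weakly in $\Hen$.
  The convergence is strong, because
  \begin{equation*}
    \norm{U(t,s)y}_{1,s}\le m(s,t)^2\norm{y}_{1,s}\to\norm{y}_{1,s}.
  \end{equation*}
  Joint continuity on $\Hen$ now follows from~\eqref{eq:U-bound} and the identity
  \begin{equation}\label{eq:joint}
    U(t',s')y-U(t,s)y = U(t',s')\bigl(y-U(s',s)y\bigr)+\bigl(U(t',t)-\one\bigr)U(t,s)y.
  \end{equation}
  By density and~\eqref{eq:U-bound} it carries over to $\cH_\lambda$.

  Finally, $U(\,\cdot\,,s)y$ is a primitive of $-\im B(\,\cdot\,)U(\,\cdot\,,s)y$, which we now know to be continuous in $\Hne$.
  This gives the first equation in~(iii).
  For the second, put $t'=t$ in~\eqref{eq:joint}, divide by $s'-s$ and let $s'\to s$.
  Both derivatives are jointly continuous by~(ii) and Prop.~\ref{prop:norms}.
\end{proof}

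\begin{remark}\label{rem:global}
  In \cite[Thm.~5.3]{DS}, the norms of $U(t,r)$ and $U(r,t)$ are bounded by $\exp(2c_I\int_IC)$, where $I=[r,t]$ has length at most one and contains $s$.
  Both bounds follow from~\eqref{eq:U-bound}.
  Under Assumption~\ref{asm:global} we may take $I=\RR$ in the definition of $c_I$ and $m$.
  Then $m$ is bounded, and $U(t,s)$ is uniformly bounded on each $\cH_\lambda$.
\end{remark}

\section{Classical propagators}
\label{sec:classical}

We first record Duhamel's formula and the conservation of charge.

\begin{proposition}\label{prop:duhamel}
  \mbox{}
  \begin{enumerate}
    \item
      If $y\in\cH_\lambda$ and $f\in L^1_\loc(\RR;\cH_\lambda)$, then
      \begin{equation}\label{eq:duhamel}
        v(t)=U(t,s)y+\int_s^tU(t,r)f(r)\,\dif r
      \end{equation}
      is continuous in $\cH_\lambda$.
      If $\lambda=1$, then $v\in\cD(\RR)$ and $Pv=f$.
    \item
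      Every $v\in\cD(\RR)$ satisfies~\eqref{eq:duhamel} with $y=v(s)$ and $f=Pv$.
    \item
      $\q{U(t,s)u}{U(t,s)v}=\q{u}{v}$ for $u\in\cH_\lambda$ and $v\in\cH_{-\lambda}$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (i) Continuity follows by dominated convergence.
  For $\lambda=1$, insert $U(t,r)w=w-\im\int_r^tB(\tau)U(\tau,r)w\,\dif\tau$ in both terms.
  Fubini's theorem gives $v(t)=y+\int_s^t(f-\im Bv)$.

  (ii) For $v\in C^1(\RR;\Hen)$, integrate $\partial_r\bigl(U(t,r)v(r)\bigr)=U(t,r)Pv(r)$.
  The general case follows by mollifying $v$ in time.

  (iii) For $u,v\in\Hen$, the derivative with respect to $t$ vanishes by~\eqref{eq:energy}.
  Then use density.
\end{proof}

All the propagators can be treated together.
Let $\epsilon\in\{0,1\}$, let $R$ be an operator that is bounded on every $\cH_\lambda$, and write $\pi_1v\defn v_1$.
We set
\begin{equation}\label{eq:E}
  \begin{split}
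    (Ef)(t) &\defn \epsilon\int_{-\infty}^tU(t,s)f(s)\,\dif s+U(t,0)R\int_\RR U(0,s)f(s)\,\dif s,\\
    \tilde G &\defn \im\,\pi_1E\iota_2.
  \end{split}
\end{equation}
The \emph{Pauli--Jordan}, \emph{forward} and \emph{backward propagators} correspond to $(\epsilon,R)=(0,\one)$, $(1,0)$ and $(1,-\one)$.
The next theorem says that $\epsilon=0$ gives a bisolution and $\epsilon=1$ an inverse.

\begin{theorem}\label{thm:propagators}
  Let $\lambda\in[-1,1]$ and $\delta\in[0,1]$.
  \begin{enumerate}
    \item
      We have the mapping properties
      \begin{align*}
        E &: L^1_\comp(\RR;\cH_\lambda)\to C(\RR;\cH_\lambda),\\
        \tilde G &: L^1_\comp(\RR;\cK^{-\delta})\to C(\RR;\cK^{1-\delta}),\\
        \tilde G &: L^1_\comp(\RR;\cK^0)\to C^1(\RR;\cK^0).
      \end{align*}
      Under Assumption~\ref{asm:global} these extend to bounded maps from $L^1$ to $C_{\mathrm b}$, respectively $C^1_{\mathrm b}$.
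    \item
      $PEf=\epsilon f$ for $f\in L^1_\comp(\RR;\Hen)$, and $EPv=\epsilon v$ for compactly supported $v\in\cD(\RR)$.
    \item
      $\tilde K\tilde Gf=\epsilon f$ for $f\in L^1_\comp(\RR;\cK^0)$.
      Moreover, $\tilde G\tilde Ku=\epsilon u$ for all $u\in L^1_\comp(\RR;\cK^1)\cap AC(\RR;\cK^0)$ such that $\tilde Ku\in L^1(\RR;\cK^{-1})$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  The claims about $E$ follow from Prop.~\ref{prop:duhamel}, with $s$ to the left of the support, and from Remark~\ref{rem:global}.
  Note here that Prop.~\ref{prop:duhamel}(ii) gives $\int U(0,s)Pv(s)\,\dif s=0$ when $v$ has compact support.
  The choice $\lambda=1-2\delta$ gives the second line of~(i).

  For $f\in L^1_\comp(\RR;\cK^0)$, the function $v=\im E\iota_2f$ satisfies $Pv=\im\epsilon\iota_2f$.
  The first component of this equation reads $\dot v_1=-\im(Wv_1+v_2)$.
  This proves the third line of~(i) and shows that $v=\rho v_1$.
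  Hence $\tilde Kv_1=\epsilon f$ by~\eqref{eq:reduction}.
  Lastly, the conditions on $u$ ensure that $\rho u\in\cD(\RR)$, so that $\tilde G\tilde Ku=\pi_1EP\rho u=\epsilon u$.
\end{proof}

For the forward and backward propagators, the same proof allows supports that are bounded only from below, respectively from above.
The propagators of $K$ itself are $\alpha\tilde G\alpha$.
This is the only place where one needs Assumptions 1.d and 2.d of~\cite{DS}, which ensure that multiplication by $\alpha^{\pm1}$ preserves the function spaces above.

\section{Non-classical propagators}
\label{sec:nonclassical}

Adapting a term from~\cite{DS2}, we call $S$ an \emph{admissible involution} if it is bounded on every $\cH_\lambda$, $S^2=\one$, and $\q{u}{Su}\ge0$ on $\cH_0$.
Such an $S$ is symmetric for the charge form.
So the projections $\Pi^{(\pm)}\defn\frac12(\one\pm S)$ satisfy
\begin{equation*}
  \pm\q{u}{\Pi^{(\pm)}u}=\q{\Pi^{(\pm)}u}{S\Pi^{(\pm)}u}\ge0.
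\end{equation*}
In~\eqref{eq:E}, the choice $(\epsilon,R)=(0,\pm\Pi^{(\pm)})$ defines the \emph{positive} and \emph{negative frequency bisolutions} $E^{(\pm)}$.
The choices $(1,-\Pi^{(-)})$ and $(1,-\Pi^{(+)})$ define the \emph{Feynman} and \emph{anti-Feynman propagators}.
Thm.~\ref{thm:propagators} applies to all four.
For $f\in L^1_\comp(\RR;\cK^0)$, the conservation of charge gives the positivity property
\begin{equation*}
  \int_\RR\ip{f}{\pi_1E^{(\pm)}\iota_2f}\,\dif t=\pm\q{y}{\Pi^{(\pm)}y}\ge0,
  \qquad y=\int_\RR U(0,s)\iota_2f(s)\,\dif s.
\end{equation*}

It remains to supply admissible involutions.
The operator $S_\tau\defn\sgn B(\tau)$ is an isometry for each $\norm{\,\cdot\,}_{\lambda,\tau}$, and
\begin{equation}\label{eq:sign}
  \q{u}{S_\tau u}=\ip{u}{B(\tau)S_\tau u}_{-1,\tau}=\norm{u}_{0,\tau}^2
\end{equation}
for $u\in\Hen$.
By density the outer terms agree on $\cH_0$.
Thus $U(0,\tau)S_\tau U(\tau,0)$ is admissible.
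It yields the \emph{instantaneous} propagators.

Now let Assumption~\ref{asm:global} hold.
By~\eqref{eq:norms} and~\eqref{eq:B-diff}, the norm limits $B(\pm\infty)$ exist and satisfy Prop.~\ref{prop:B}(i).
Consequently the rest of Prop.~\ref{prop:B}, as well as \eqref{eq:norms} and~\eqref{eq:sign}, remains valid at the times $\pm\infty$.
The \emph{asymptotic} propagators come from the following limits, which are those of \cite[Thm.~9.1]{DS}.

\begin{theorem}
  Let Assumption~\ref{asm:global} hold and fix $t\in\RR$.
  As $\tau\to\pm\infty$, the operator $S(\tau)\defn U(t,\tau)S_{\pm\infty}U(\tau,t)$ converges to an admissible involution, in norm on $\cH_0$ and strongly on every $\cH_\lambda$.
\end{theorem}
\begin{proof}
  The two signs are treated alike, so consider $+\infty$.
  By~\eqref{eq:norms} and~\eqref{eq:U-sharp},
  \begin{equation*}
    \norm{U(\tau',\tau)}_{\lambda,\infty}\le m(T,\infty)^2,
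    \qquad \tau,\tau'\ge T,
  \end{equation*}
  and the right-hand side tends to $1$ as $T\to\infty$.
  Hence $\norm{U(\tau,t)u}_{\lambda,\infty}$ converges, uniformly on bounded subsets of $\cH_\lambda$, to a compatible Hilbert norm $p_\lambda(u)$.

  By~\eqref{eq:sign} and the conservation of charge, $\q{u}{S(\tau)u}=\norm{U(\tau,t)u}_{0,\infty}^2$.
  So, by polarization, $S(\tau)$ converges in norm on $\cH_0$.
  Its limit $S$ is an involution with $\q{u}{Su}=p_0(u)^2$.

  Let $y\in\Hen$.
  As $S_{+\infty}$ is an isometry for $\norm{\,\cdot\,}_{1,\infty}$, we have $p_1(S(\tau)y)\to p_1(y)$.
  Therefore $S(\tau)y\to Sy$ weakly in $\Hen$, and $p_1(Sy)\le p_1(y)$.
  Replacing $y$ by $Sy$ gives equality, so the convergence is strong in $\Hen$.
  Density and uniform boundedness extend it to $\cH_\lambda$.
\end{proof}

\begin{remark}
  The argument in~\cite{DS} compares $U$ with the group generated by $B(\pm\infty)$.
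  That comparison uses the integrability of $\norm{B(t)-B(\pm\infty)}$, which Assumption~\ref{asm:global} does not provide: take $W=0$ and $L(t)=L_0+(1+t^2)^{-1/2}$ with a fixed $L_0\ge\one$.
  The proof above avoids it.
  For smooth coefficients, Gérard and Wrochna~\cite{GW} obtain such limits by pseudodifferential methods.
\end{remark}

\appendix
\section{Heinz--Kato inequality}
\label{appx:heinz}

For completeness we include the standard proof of the case of this inequality~\cite{heinz,kato-heinz} that was used above.

\begin{theorem}\label{thm:heinz}
  For $j=1,2$, let $A_j$ be a positive self-adjoint operator with a bounded inverse on a Hilbert space $\cX_j$.
  Let $T:\cX_1\to\cX_2$ be linear.
  If
  \begin{equation*}
    T\Dom A_1^\theta\subset\Dom A_2^\theta
    \quad\text{and}\quad
    \norm{A_2^\theta TA_1^{-\theta}}\le M
  \end{equation*}
  for $\theta=0$ and $\theta=1$, then the same is true for all $\theta\in[0,1]$.
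\end{theorem}
\begin{proof}
  Let $x\in\cX_1$ and $x'\in\Dom A_2$.
  The function $z\mapsto\ip{A_2^{\bar z}x'}{TA_1^{-z}x}$ is bounded and continuous on the strip $0\le\Re z\le1$ and analytic inside.
  On the boundary its modulus is at most $M\norm{x}\norm{x'}$.
  By the three lines theorem this also holds at $z=\theta$.
  The claim follows, since $\Dom A_2$ is a core for $A_2^\theta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLP}
A.~Balmaseda, D.~Lonigro, J.~M.~Pérez-Pardo,
On the Schrödinger equation for time-dependent Hamiltonians with a constant form domain,
\emph{Mathematics} \textbf{10} (2022), 218. arXiv:2112.11063.

\bibitem{DS}
J.~Dereziński, D.~Siemssen,
An evolution equation approach to the Klein--Gordon operator on curved spacetime,
\emph{Pure Appl. Anal.} \textbf{1} (2019), 215--261. arXiv:1709.03911.

\bibitem{DS2}
J.~Dereziński, D.~Siemssen,
An evolution equation approach to linear quantum field theory,
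arXiv:1912.10692.

\bibitem{friedrichs}
K.~O.~Friedrichs,
Symmetric hyperbolic linear differential equations,
\emph{Comm. Pure Appl. Math.} \textbf{7} (1954), 345--392.

\bibitem{GW}
C.~Gérard, M.~Wrochna,
Hadamard property of the in and out states for Klein--Gordon fields on asymptotically static spacetimes,
\emph{Ann. Henri Poincaré} \textbf{18} (2017), 2715--2756. arXiv:1609.00190.

\bibitem{heinz}
E.~Heinz,
Beiträge zur Störungstheorie der Spektralzerlegung,
\emph{Math. Ann.} \textbf{123} (1951), 415--438.

\bibitem{hormander}
L.~Hörmander,
\emph{The Analysis of Linear Partial Differential Operators III},
Springer, 1985.

\bibitem{kato-heinz}
T.~Kato,
A generalization of the Heinz inequality,
\emph{Proc. Japan Acad.} \textbf{37} (1961), 305--308.

\bibitem{kato}
T.~Kato,
Linear evolution equations of ``hyperbolic'' type,
\emph{J. Fac. Sci. Univ. Tokyo Sect.~I} \textbf{17} (1970), 241--258.

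\bibitem{kisynski}
J.~Kisyński,
Sur les opérateurs de Green des problèmes de Cauchy abstraits,
\emph{Studia Math.} \textbf{23} (1964), 285--328.

\bibitem{lions}
J.-L.~Lions,
\emph{Équations différentielles opérationnelles et problèmes aux limites},
Springer, 1961.

\bibitem{LM}
J.-L.~Lions, E.~Magenes,
\emph{Non-Homogeneous Boundary Value Problems and Applications I},
Springer, 1972.

\bibitem{PTWW}
R.~Picard, S.~Trostorff, M.~Waurick, M.~Wehowski,
On non-autonomous evolutionary problems,
\emph{J. Evol. Equ.} \textbf{13} (2013), 751--776. arXiv:1302.1304.

\bibitem{SG}
J.~Schmid, M.~Griesemer,
Well-posedness of non-autonomous linear evolution equations in uniformly convex spaces,
\emph{Math. Nachr.} \textbf{290} (2017), 435--441. arXiv:1501.06092.

\bibitem{simon}
B.~Simon,
\emph{Quantum Mechanics for Hamiltonians Defined as Quadratic Forms},
Princeton University Press, 1971.

\end{thebibliography}

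\end{document}
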